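\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbf E}}
\def\Cov{\mathop{\rm Cov}}

\begin{document}
\title{Fractional colorings of cubic graphs with large girth\\ from random orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that subcubic graphs of sufficiently large girth have fractional chromatic number at most $2.2437$ and independence ratio at least $0.4457$. The best previous bounds, due to Cs\'oka, were $2.24554$ and $0.44533$. The proof guides a greedy procedure by a random orientation whose correlations are just weak enough for it to be generated locally.
\end{abstract}

\section{Introduction}

The {\em independence ratio} of a graph is the largest proportion of its vertices that are pairwise non-adjacent. Its {\em fractional chromatic number} is the least total weight that can be put on independent sets so that every vertex is covered with weight at least one. If a random independent set contains each vertex with probability at least $p$, then the first parameter is at least $p$ and the second is at most $1/p$. We construct such a set in graphs that are {\em subcubic} (of maximum degree at most three) and have large {\em girth} (no short cycles).

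For cubic graphs of large girth, Hatami and Zhu~\cite{HZ} bounded the fractional chromatic number by $8/3$, and Hoppen~\cite{Hop} obtained independence ratio $0.4328$. Kardo\v s, Kr\'al' and Volec~\cite{KKV} reached $p=0.4352$. This was raised to $0.4361$ by Cs\'oka, Gerencs\'er, Harangi and Vir\'ag~\cite{CGHV}, and to $0.43757$ by Hoppen and Wormald~\cite{HW}. The best value known to us is $0.445327$, due to Cs\'oka~\cite{Cs}. The last two values come from numerical solutions of differential equations, without proved error bounds. We obtain $p=0.4457$, and the numerical part of our proof is a finite list of inequalities given in full.

\subsection{Random cubic graphs}

A random cubic graph has few short cycles, so lower bounds for large girth apply to it, and upper bounds for it apply to large girth. McKay~\cite{McK} showed that its independence ratio is asymptotically almost surely at most $0.45537$, and Harangi~\cite{Har} brought the bound below $0.45079$. Our result closes about seven percent of the gap between the bounds of Cs\'oka and Harangi. It does not determine the optimal constant.

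\subsection{Local generation of Markov chains}

Nam, Sly and Zhang~\cite{NSZ} used stochastic differential equations to generate the Ising model on a regular tree from independent labels beyond its uniqueness regime. A recent preprint of OpenAI~\cite{OAI} shows that on the cubic tree this is possible exactly up to correlation $1/\sqrt2$. We need a finite-range analogue for orientations, Lemma~\ref{orient}. Its proof uses the observation process of~\cite{NSZ} and, like the subcritical case of~\cite{OAI}, the square summability of covariances along paths. We give the proof in full.

\section{Structure of the proof}

\begin{theorem}\label{main}
There is an integer $g$ such that every subcubic graph of girth at least $g$ has a random independent set that contains each vertex with probability at least $0.4457$.
\end{theorem}

Our starting point is the algorithm of Cs\'oka~\cite{Cs}, which discards vertices of large degree and contracts the two edges at each vertex of degree two. It does not distinguish between vertices of equal degree. We first give the graph a random orientation in which most vertices are sources or sinks, and then prefer to discard vertices with many outgoing edges. Informally, the discarded vertices then tend to lie at even distances, and the contractions they cause are more likely to meet. Correlated random labels were also used to find independent sets in~\cite{CGHV}, in a different way.

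Section~\ref{proc} describes the procedure. Section~\ref{tree} analyzes it on the infinite cubic tree through a random configuration, in the spirit of~\cite{HW}. Section~\ref{girth} generates the orientation in graphs of large girth and completes the proof.

The first corollary is immediate. For the second, delete a vertex from each cycle shorter than $g$; asymptotically almost surely there are $o(n)$ of these.

\begin{corollary}
Subcubic graphs of sufficiently large girth have fractional chromatic number at most $2.2437$ and independence ratio at least $0.4457$.
\end{corollary}

\begin{corollary}
A random $n$-vertex cubic graph asymptotically almost surely has an independent set of size $(0.4457-o(1))n$.
\end{corollary}

\section{Description of the randomized procedure}\label{proc}

The input is an oriented cubic graph. Each edge consists of two half-edges, a {\em tail} and a {\em head}. A vertex with $i$ tails and $j$ heads has {\em type} $(i,j)$. Vertices are {\em live} or {\em dead}, and initially all are live. To {\em discard} a vertex is to replace it by dead vertices of degree one, one for each of its half-edges. Isolated dead vertices are forgotten.

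A {\em thinning} discards every live vertex of degree more than six, and discards each other live vertex independently with a probability prescribed for its type. The procedure starts with a thinning and continues with a fixed number of rounds. A round has three steps.

\begin{enumerate}
\item Mark the half-edges at dead vertices independently, with one prescribed probability for heads and another for tails. Remove all edges with a marked half-edge. Call a live vertex {\em short} if its degree is now at most two.
\item Remove all edges incident with short vertices, and consider the graph formed by these edges and the short vertices. A component of this graph is a {\em fold} if it is a path $acb$ whose only short vertex is $c$. For each fold, delete $c$. If $a$ and $b$ are both live, merge them into one live vertex; otherwise discard whichever of them is live. Discard all live vertices of the components that are not folds.
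\item Perform a thinning.
\end{enumerate}

After each round, all live vertices have degree between three and six.

The output $I$ is built backwards, starting from the empty set after the last round. To undo a fold $acb$, check whether $a$ and $b$ were merged into a vertex of the current set. If so, replace that vertex by $a$ and $b$. If not, add $c$.

\begin{lemma}\label{basic}
In a finite graph, $|I|$ equals the number of folds. In a forest, $I$ is independent. Whether a vertex belongs to $I$ is determined by the orientation and the random choices within a distance that depends only on the number of rounds.
\end{lemma}

\begin{proof}
Undoing a fold enlarges the set by one. For the second claim, note that all the graphs that arise are forests, and suppose that the set is independent and consists of live vertices after some round. Undo this round. An edge removed in Step 1 has a dead end. An edge removed in Step 2 lies in a component from which we take nothing, or only $c$, or only $a$ and $b$. Every other edge survived the round, so its ends are not both in the set. Finally, a fold can be recognized locally, and a vertex present after $k$ rounds represents original vertices whose mutual distances are bounded in terms of $k$.
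\end{proof}

\section{Analysis for infinite cubic trees}\label{tree}

Encode a tail by $+1$ and a head by $-1$. Let $\nu$ be the distribution on $\{\pm1\}^3$ that gives probability $0.39$ to each of the two constant triples and $0.11/3$ to each of the other six. Orient the infinite cubic tree as follows. Give the half-edges at a root the distribution $\nu$. Moving outwards, give the half-edges at each new vertex the distribution $\nu$ conditioned on the one half-edge already determined. Let $\mu$ be the resulting law. Each coordinate is a fair sign under $\nu$, so on any finite subtree $\mu$ is proportional to the product of the weights $\nu$ at its vertices. In particular, $\mu$ does not depend on the root.

The goal of this section is the following.

\begin{theorem}\label{treethm}
The number of rounds and the probabilities can be chosen so that, on the cubic tree oriented according to $\mu$, each vertex belongs to $I$ with probability greater than $0.445704$.
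\end{theorem}

\subsection{Independence lemma}

Take $n$ vertices, with $n$ divisible by $100$, having types $(3,0)$, $(2,1)$, $(1,2)$, $(0,3)$ in proportions $0.39$, $0.11$, $0.11$, $0.39$. Join tails to heads by a uniformly random bijection. As $n\to\infty$, any ball of fixed radius around a random vertex converges in distribution to the corresponding ball under $\mu$. By Lemma~\ref{basic}, the probability in Theorem~\ref{treethm} is therefore the limit of the expected number of folds divided by $n$.

\begin{lemma}[Independence Lemma]\label{indep}
After each round, conditionally on the vertices, their status and their half-edges, the edges form a uniformly random bijection between the tails and the heads.
\end{lemma}

\begin{proof}
Proceed by induction. Expose the partners of the marked half-edges. This determines the short vertices. Then expose the partners of their remaining half-edges. The unexposed part of the bijection is still uniform. The exposed edges are exactly those removed in the round, and every decision depends only on them, on the types, and on independent coins.
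\end{proof}

\subsection{Recurrence relations}

If the current graph has $M$ edges and $F_{ij}M$ live vertices of type $(i,j)$, its {\em state} is the polynomial
$$F(x,y)=\sum_{3\le i+j\le6}F_{ij}x^iy^j .$$
We write $F_x,F_y$ for the partial derivatives and $F_{[k]}$ for the homogeneous part of degree $k$. Inequalities between polynomials in $x,y$ are coefficientwise. A state is {\em proper} if $F\ge0$, $F_x(1,1)<1$ and $F_y(1,1)<1$. The last two conditions say that positive proportions of the tails and of the heads are at dead vertices. Before the first thinning, $M=3n/2$ and the state is
$$F^*=0.26x^3+\tfrac{11}{150}x^2y+\tfrac{11}{150}xy^2+0.26y^3 .$$

Given {\em rates} $\xi,\eta\ge0$, define
\begin{align*}
q(x,y)&=q_0x^2+q_1xy+q_2y^2=(\xi\partial_x+\eta\partial_y)F_{[3]},\\
\rho_1&=\xi+q_1+2q_2,\qquad \rho_2=\eta+q_1+2q_0,\\
\Phi(F)&=\bigl[\,\xi F_x+\eta F_y+q_0F_y^2+q_1F_xF_y+q_2F_x^2\,\bigr]_{3}^{6},\\
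\Psi(F)&=\Phi(F)-\rho_1xF_x-\rho_2yF_y+(\rho_1+\rho_2)F,
\end{align*}
where the brackets retain the terms of degrees three to six.

A {\em schedule} is a path $F(t)$ of proper states with rates $\xi(t),\eta(t)$, made of finitely many smooth pieces defined on compact intervals. We require that $dF/dt\le\Psi(F)$ on each piece, and that each piece starts at a state that is at most the final state of the preceding one. The {\em value} of the schedule is
$$\int m(t)\,q(1,1)\,dt,\qquad\text{where}\quad m(t)=\exp\Bigl(-\int_0^t(\rho_1+\rho_2)\Bigr).$$

\begin{lemma}\label{sched}
If a schedule with $F(0)\le F^*$ has value $V$, then for every $\varepsilon>0$ the procedure can be tuned so that the probability in Theorem~\ref{treethm} is at least $3V/2-\varepsilon$.
\end{lemma}

\begin{proof}
Consider one round, starting with $M$ edges in a proper state $F$. For small $\delta$, mark dead heads with probability $\delta\xi/(1-F_y(1,1))$ and dead tails with probability $\delta\eta/(1-F_x(1,1))$. By Lemma~\ref{indep}, the partners of any bounded number of half-edges are asymptotically independent and uniform. All the quantities below count bounded local configurations. By Chebyshev's inequality, after division by $M$ they converge in probability to constants. We compute these constants up to $O(\delta^2)$, and the error is uniform while the two denominators above are bounded away from zero.

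In Step 1, a tail is removed with probability $\delta\xi$ and a head with probability $\delta\eta$. The live vertices that lose one half-edge thus have generating function $\delta(\xi F_x+\eta F_y)$, counted by their new types. Among them, the short ones have generating function $\delta q$. Vertices that lose two half-edges, and vertices in components of Step 2 other than folds, have density $O(\delta^2)$. The density of folds is therefore $\delta q(1,1)$.

A tail of a short vertex is joined to a random head. The other half-edges at the vertex of this head have generating function $F_y$; the missing mass $1-F_y(1,1)$ corresponds to a dead vertex. In the same way, a head of a short vertex contributes $F_x$. So the merged vertices have generating function $\delta(q_0F_y^2+q_1F_xF_y+q_2F_x^2)$.

A given tail of a live vertex is removed in Step 1 or as part of an edge to a short neighbor with total probability $\delta\rho_1$. For a head, the probability is $\delta\rho_2$. This accounts for the loss $\delta(\rho_1xF_x+\rho_2yF_y)$. The proportion of edges removed is $\delta(\xi+\eta+2q(1,1))=\delta(\rho_1+\rho_2)$. Hence, once vertices of degree above six are discarded, the state is $F+\delta\Psi(F)+O(\delta^2)$. The rest of the thinning can lower it to any smaller non-negative polynomial.

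Now subdivide the pieces of the schedule at times $t_k$, into steps of length $\delta_k\le\delta$. Thin $F^*$ to $F(0)$. In round $k$, use the rates at $t_k$, and thin to the coefficientwise minimum of the resulting state and $F(t_{k+1})$. At a junction, $F(t_{k+1})$ means the start of the next piece. The actual states never exceed those of the schedule, so they are uniformly proper. As $\Psi$ is a polynomial map, their distances $e_k$ from $F(t_k)$ satisfy
$$e_{k+1}\le(1+C\delta_k)e_k+O(\delta_k^2).$$
Thus $\max_ke_k\to0$ as $\delta\to0$, and the number of folds divided by $3n/2$ tends to $V$.
\end{proof}

\subsection{Solving the recurrences}

Our schedule consists of nine {\em stages} followed by a final piece. In the stages, we use a change of variables that removes all negative terms from $\Psi$.

\begin{lemma}\label{gauge}
Let $H(t)\ge0$, for $0\le t\le1$, be a smooth path of polynomials with $dH/dt\le\Phi(H)$, where $\Phi$ and $q$ are formed from $H$ and smooth rates $\xi,\eta$. Let $u,w$ solve
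\begin{equation}\label{uw}
u'=-\xi-q_1u-2q_2w,\qquad w'=-\eta-2q_0u-q_1w,\qquad u(0)=w(0)=1 .
\end{equation}
Suppose that $u$, $w$ and the functions
\begin{equation}\label{pi}
\pi_1=w-H_x(u,w),\qquad \pi_2=u-H_y(u,w)
\end{equation}
are positive on $[0,1]$. Then $F(x,y)=H(ux,wy)/(uw)$ is a schedule with $m=uw$, and its value is
\begin{equation}\label{gain}
\int_0^1q(u,w)\,dt=\frac12\Bigl(1-u(1)w(1)-\int_0^1(\xi w+\eta u)\,dt\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Use the rates $\xi/u$ and $\eta/w$ for $F$. Its quadratic form is then $q(ux,wy)/(uw)$, and $\Phi(F)=\Phi(H)(ux,wy)/(uw)$. By~(\ref{uw}), $\rho_1=-u'/u$ and $\rho_2=-w'/w$, so $m=uw$. The chain rule gives $dF/dt\le\Psi(F)$. Positivity of $\pi_1$ and $\pi_2$ says that $F$ is proper. Finally,~(\ref{gain}) follows from $(uw)'=-\xi w-\eta u-2q(u,w)$.
\end{proof}

\paragraph{The nine stages.}
In stage $r$, the polynomial $H(0)$ is column $r$ of Table~\ref{states} in the Appendix, and the rates are in Table~\ref{rates}. A dash in Table~\ref{states} means that the coefficient is zero throughout the stage. Seven further coefficients are prescribed:
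$$\begin{array}{c|l|l}
r&\text{prescribed coefficient}&\text{lower bound on }\Phi(H)_{ij}\\\hline
1&H_{40}=0.0192t+0.0104t^2&0.0416\\
2&H_{41}=0.0017t^2&0.0052\\
2&H_{32}=0.006t^2&0.0056+0.0066t\\
3&H_{50}=0.0033t^2&0.0099\\
4&H_{50}=0.00182+0.0015t+0.006t^2&0.0092+0.005t\\
5&H_{42}=0.005t^2&0.0054+0.005t\\
6&H_{51}=0.004t^2&0.0041+0.0044t
\end{array}$$
Every other coefficient $H_{ij}(t)$ is the polynomial of degree at most $d$ determined, one power of $t$ at a time, by
\begin{equation}\label{taylor}
H_{ij}'\equiv\Phi(H)_{ij}\pmod{t^{d}},\qquad d=4,3,3,2\quad\text{for}\quad i+j=3,4,5,6 .
\end{equation}

The map $\Phi$ and the rates have non-negative coefficients. Hence so do all the $H_{ij}(t)$ and $\Phi(H)_{ij}(t)$, and~(\ref{taylor}) implies $H_{ij}'\le\Phi(H)_{ij}$ for all $t\ge0$. For the prescribed coefficients, the same inequality follows from the last column above, which uses only the first two terms of $\Phi(H)_{ij}$.

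The linear system~(\ref{uw}) has polynomial coefficients and is solved by power series. In every stage, the terms beyond $t^7$ contribute less than $10^{-6}$, and $0.69<u,w\le1$. Evaluating at $t=1$ gives the following three facts:
\begin{itemize}
\item[(a)] $H(ux,wy)/(uw)$ is at least column $r+1$ of Table~\ref{states};
\item[(b)] $u(1)w(1)$ is at least the number $\lambda_r$ in Table~\ref{rates};
\item[(c)] the value~(\ref{gain}) is at least the number $\gamma_r$ in Table~\ref{rates}.
\end{itemize}

It remains to check that $\pi_1$ and $\pi_2$ are positive on the whole interval. We interpolate each by a cubic at $t=0,\frac13,\frac23,1$. Since $|t(t-\frac13)(t-\frac23)(t-1)|\le\frac1{81}$ on $[0,1]$, the error is at most $\frac1{81}\max|\pi_i^{(4)}|/24$. To bound the derivative, let $b_j$ be the maximum of $|u^{(j)}|/j!$ and $|w^{(j)}|/j!$ on $[0,1]$, and put
$$P(z)=1+b_1z+\dots+b_4z^4,\qquad N_k(t)=\partial_xH_{[k]}(1,1).$$
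The polynomials $H_{ij}(t)$ have non-negative coefficients and $0<u,w\le1$. So Leibniz's rule shows that $|\pi_1^{(4)}|/24$ is at most the coefficient of $z^4$ in
$$P(z)+\sum_{k=3}^6N_k(1+z)P(z)^{k-1}.$$
For $\pi_2$, use $\partial_y$ in place of $\partial_x$. Table~\ref{rates} gives a lower bound $\beta_r$ for both cubics on $[0,1]$ and the resulting upper bound $\varepsilon_r$ for both errors. In every stage $\beta_r>\varepsilon_r$, so Lemma~\ref{gauge} applies.

\paragraph{The final piece.}
Call $F$ {\em balanced} if $\partial_xF_{[k]}(1,1)=\partial_yF_{[k]}(1,1)$ for every $k$, and denote this common value by $p_k$. For balanced states, only the numbers $p_k$ matter.

\begin{lemma}\label{end}
There is a schedule of value greater than $0.225$ whose initial state is at most column $10$ of Table~\ref{states}.
\end{lemma}

\begin{proof}
Put $\sigma=(x+y)/2$ and $\tau=(x-y)/2$. Then $F$ is balanced if and only if $F=\varphi(\sigma)+O(\tau^2)$, and in this case $\varphi'(\sigma)=2\sum_kp_k\sigma^{k-1}$. Take $\xi=\eta=1$. For balanced $F$ we have $q=2p_3\sigma^2+c\tau^2$ for some $c$, so $q(1,1)=2p_3$ and $\rho_1=\rho_2=1+2p_3$. Since $F_x-F_y=O(\tau)$, we also have
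$$F_x+F_y=\varphi'+O(\tau^2),\qquad q(F_y,F_x)=\tfrac12p_3(\varphi')^2+O(\tau^2).$$
Thus $\Psi(F)$ is balanced as well, and its $k$-th value is
$$f_k(p)=kp_{k+1}-(k-2)(1+2p_3)p_k+kp_3\sum_{i+j=k+2}p_ip_j ,$$
where $3\le i,j,k\le6$ and $p_7=0$.

For $0\le t\le1.4$, let
\begin{align*}
p_3&=0.445-0.11t,& p_4&=0.246-0.092t,\\
p_5&=0.136-0.064t,& p_6&=0.048-0.015t-0.0075t^2 .
\end{align*}
These functions are positive and their sum is less than one. Expanding $R_k=f_k(p)-p_k'$ gives
\begin{align*}
R_3&=0.00695+0.0298t-0.0242t^2,\\
R_4&\ge0.0586-0.0614t+0.0241t^2-0.0054t^3,\\
R_5&\ge0.02-0.0454t+0.04t^2-0.0112t^3,\\
R_6&\ge0.1368-0.3021t+0.1909t^2-0.0215t^3 .
\end{align*}
Each right-hand side exceeds $0.001$ on $[0,1.4]$.

In column $10$, the values of $\partial_xF_{[k]}(1,1)$ and $\partial_yF_{[k]}(1,1)$ for $k=3,4,5,6$ are
$$(0.44505,\,0.25326,\,0.13955,\,0.04995)\quad\text{and}\quad(0.44787,\,0.24602,\,0.13620,\,0.04881).$$
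Lower the coefficients of $y^3,x^4,x^5,x^6$ until the state is balanced, and then scale down each homogeneous part. This gives a balanced state $F(0)\ge0$ with the values $p_k(0)$. Starting there, solve
$$\frac{d}{dt}F_{[k]}=\Psi(F)_{[k]}-\frac{R_k(t)}{p_k(t)}F_{[k]} .$$
The solution stays balanced. It stays non-negative, since all negative terms in the equation for $F_{ij}$ are multiples of $F_{ij}$. By uniqueness its values are $p_k(t)$, so it is bounded and exists up to time $1.4$. It is therefore a schedule, of value
$$\int_0^{1.4}(0.89-0.22t)\,e^{-3.78t+0.22t^2}\,dt .$$
Using $e^z\ge1+z+z^2/2$ with $z=0.22t^2$, we find that this exceeds $0.22507$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{treethm}]
By (a), the nine stages and the schedule of Lemma~\ref{end} can be concatenated, and column $1$ is at most $F^*$. Let $V_r$ be the value of the part that starts with stage $r$, where the final piece counts as stage $10$. Then $V_{10}>0.225$, and $V_r\ge\gamma_r+\lambda_rV_{r+1}$ by (b) and (c). The resulting bounds are in the last column of Table~\ref{rates}. In particular $V_1\ge0.297137$, so $3V_1/2>0.445705$. Lemma~\ref{sched} completes the proof.
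\end{proof}

\section{High-girth graphs}\label{girth}

\subsection{Generating the orientation}

\begin{lemma}\label{orient}
For all $R$ and $\varepsilon>0$ there is $g$ with the following property. Every cubic graph of girth at least $g$, finite or infinite, has a random orientation whose law on each ball of radius $R$ is within total variation distance $\varepsilon$ of $\mu$.
\end{lemma}

\begin{proof}
Let $\omega=11/117$ be the ratio of the two values of $\nu$, and put
$$\kappa=\frac{1-\omega}{1+3\omega}=\frac{53}{75},\qquad\text{so that}\qquad 2\kappa^2=\frac{5618}{5625}<1 .$$
We first work on a large finite ball of the cubic tree. Let $U$ be the set of edges incident with its vertices. Fix a reference direction for each edge, and let $\sigma_e=\pm1$ record whether the orientation agrees with it. For $z\in\mathbb R^U$, let $\mu^z$ be the law proportional to $\mu(\sigma)\exp(\sum_ez_e\sigma_e)$. For $e,f\in U$, let $d(e,f)$ be the number of vertices on the path between $e$ and $f$, with $d(e,e)=0$.

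\medskip\noindent{\bf Claim.} {\em There are functions $C_{ef}$ on $[-1,1]^U$ such that, for every $z$, the covariance of $\sigma_e$ and $\sigma_f$ under $\mu^z$ is $C_{ef}(m)$, where $m$ is the vector of means. With $d=d(e,f)$, the function $C_{ef}$ depends only on the $2d+1$ edges incident with the path (on $e$ alone if $d=0$), and not on $U$. Its absolute value is at most $\kappa^d$, and it is $c\kappa^d$-Lipschitz in each coordinate for an absolute constant $c$.}
\medskip

Under $\mu^z$, the three signs at a vertex have law proportional to $\nu(s)\prod_{i=1}^3(1+\theta_is_i)$ for some $\theta\in(-1,1)^3$. Write $\E[s_2\mid s_1]=a+rs_1$. Summing out $s_3$ and dividing by $0.39\cdot2$ leaves a pair weight equal to $\omega$ on the two unequal pairs. On the two equal pairs, its values are at least $\omega$ and add up to $1+\omega$. So the odds ratio $O$ of $(s_1,s_2)$ satisfies $1\le O\le\bigl((1+\omega)/2\omega\bigr)^2$. For some $h>0$,
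$$0\le r=\frac{Oh}{1+Oh}-\frac h{1+h}\le\frac{\sqrt O-1}{\sqrt O+1}\le\kappa .$$

Both $r$ and the three means are rational functions of $\theta$ whose denominators are positive on $[-1,1]^3$. Their derivatives are therefore bounded. The map from $\theta$ to the means is the mean map of an exponential family with support $\{\pm1\}^3$, and so is a diffeomorphism of $(-1,1)^3$. Its Jacobian is $\Sigma\Delta^{-1}$, where $\Sigma$ is the covariance matrix of $s$ and $\Delta={\rm diag}(1-\theta_i^2)$. The law of $s$ is at least $\omega$ times the product law with means $\theta$. Hence $\Sigma-\omega\Delta$ is positive semidefinite, and the Jacobian determinant is at least $\omega^3$. The inverse map thus has bounded derivative on a convex set. It follows that $r$ is a Lipschitz function of the three means, and it extends to the closed cube.

By the Markov property along the path, $\Cov(\sigma_e,\sigma_f)=\pm(1-m_e^2)\prod_vr_v$. Here there is one factor $r_v$ for each vertex of the path, and the sign is determined by the path and the reference directions. Each coordinate occurs in at most two factors, which proves the Claim.

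\medskip
Sample $\sigma$ from $\mu$, and observe $X(t)=t\sigma+B(t)$, where $B$ is an independent standard Brownian motion in $\mathbb R^U$. By Bayes' formula, the conditional law of $\sigma$ given the observations up to time $t$ is $\mu^{X(t)}$. Let $m(t)$ be its mean. By L\'evy's characterization, $W(t)=X(t)-\int_0^tm$ is a standard Brownian motion. The process $m$ is a martingale, and the derivative of the mean of $\mu^z$ with respect to $z$ is its covariance matrix. So It\^o's formula gives
$$m_e(t)=\sum_{f\in U}\int_0^tC_{ef}(m)\,dW_f .$$
Comparison with the estimator $X_e(T)/T$ shows that $\E(m_e(T)-\sigma_e)^2\le1/T$.

Fix $L$, put $m^{(0)}=0$, and let $m^{(k+1)}_e(t)$ be the point of $[-1,1]$ nearest to
\begin{equation}\label{picard}
\sum_{f:\,d(e,f)\le L}\int_0^tC_{ef}(m^{(k)})\,dW_f .
\end{equation}
Write $a_k(t)=\max_e\E(m^{(k)}_e(t)-m_e(t))^2$, so that $a_0\le1$. At most $2^{d+1}$ edges $f$ have $d(e,f)=d$. The It\^o isometry and the Claim give
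$$a_{k+1}(t)\le A\int_0^ta_k+tD_L,$$
where
$$A=c^2\sum_{d\ge0}2^{d+1}(2d+1)^2\kappa^{2d},\qquad D_L=\sum_{d>L}2^{d+1}\kappa^{2d}.$$
Since $2\kappa^2<1$, the constant $A$ is finite and $D_L\to0$ as $L\to\infty$. Iterating,
$$a_k(T)\le\frac{(AT)^k}{k!}+D_LTe^{AT},$$
and this bound does not depend on $U$.

Orient $e$ according to the sign of $m^{(k)}_e(T)$, tossing a fair coin if it is zero. The result differs from $\sigma_e$ with probability at most $2a_k(T)+2/T$. Choose $T$ large, and then $k$ and $L$ large. By the union bound, with probability at least $1-\varepsilon$ the two orientations agree on a given ball of radius $R$.

The variable $m^{(k)}_e(T)$ depends only on the motions $W_f$ within a distance of $e$ bounded in terms of $k$ and $L$. Reversing a reference direction changes the sign of the corresponding coordinates and nothing else. We may therefore put independent Brownian motions on the edges of any cubic graph of sufficiently large girth and run~(\ref{picard}) there. On each ball of radius $R$, the resulting orientation has the same law as in the tree.
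\end{proof}

\subsection{Running the procedure}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix the procedure from Theorem~\ref{treethm}, and let $R$ exceed the distance in Lemma~\ref{basic}. Take $g>2R+3$ large enough for Lemma~\ref{orient} with $\varepsilon=10^{-6}$. Given a subcubic graph of girth at least $g$, attach infinite trees to its vertices of degree less than three to make it cubic. Orient this graph by Lemma~\ref{orient} and run the procedure.

The decisions at the two ends of any edge depend only on a neighborhood that is a tree. By Lemma~\ref{basic}, the output is therefore independent, whatever the orientation. Each vertex belongs to it with probability at least $0.445704-10^{-6}>0.4457$. Restricting the output to the original graph finishes the proof.
\end{proof}

\section{Conclusion}

The statement one would most like to have is that the best constant in Theorem~\ref{main} equals the limiting independence ratio of random cubic graphs. We can neither prove nor disprove this. The best constant is now known to lie between $0.4457$ and $0.45079$.

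Our schedule is not optimized. It truncates power series, keeps a reserve of dead half-edges, and discards all vertices of degree above six. The orientation itself has little room for improvement within its family, since the correlation decay bound of Backhausz, Szegedy and Vir\'ag~\cite{BSV} rules out $\kappa>1/\sqrt2$. The Gaussian wave functions of~\cite{CGHV} are more strongly correlated at short distances. It would be interesting to guide the procedure by Markov chains with more states that approximate them.

\section*{Appendix}

The entries of Table~\ref{states} and the rates in Table~\ref{rates} are exact, so each stage can be checked separately from the others. The bounds were computed by hand to six decimal places and rounded in the safe direction. Polynomial products were cross-checked by substituting $x=y=1$, and each $\gamma_r$ by evaluating both sides of~(\ref{gain}).

\begin{table}[ht]
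\centering\small
\begin{tabular}{c|rrrrrrrrrr}
$ij$&1&2&3&4&5&6&7&8&9&10\\\hline
30&25980&21518&18161&15556&13591&12066&10855&9789&8728&7772\\
21&7333&6394&5848&5582&5546&5702&5989&6398&6851&7254\\
12&7333&6497&5860&5424&5188&5178&5367&5713&6207&6681\\
03&25990&23523&20981&18492&16187&14062&12272&10617&9226&8057\\\hline
40&0&2067&3422&3767&3669&3364&3007&2633&2204&1847\\
31&0&1281&1865&2179&2402&2540&2627&2722&2760&2740\\
22&0&1516&2367&2838&3103&3300&3459&3582&3640&3610\\
13&0&508&924&1242&1486&1752&2009&2230&2415&2498\\
04&0&789&1522&2033&2292&2442&2440&2280&2059&1787\\\hline
50&--&--&0&182&495&746&734&642&540&450\\
41&--&0&100&609&864&936&976&1045&1029&960\\
32&--&0&362&853&1153&1326&1454&1525&1499&1420\\
23&0&135&402&647&873&1113&1294&1393&1417&1370\\
14&0&52&179&312&448&613&756&844&887&865\\
05&0&27&140&276&402&532&604&593&539&450\\\hline
60&--&--&--&--&--&--&--&0&81&78\\
51&--&--&--&--&--&0&140&251&242&210\\
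42&--&--&--&--&0&191&391&434&398&354\\
33&--&--&--&0&252&399&462&468&439&402\\
24&--&--&--&0&168&289&358&376&363&334\\
15&--&--&--&0&78&146&192&207&205&187\\
06&--&--&--&0&50&96&122&119&104&81
\end{tabular}
\caption{The coefficient of $x^iy^j$ at the start of each stage, in units of $10^{-5}$.}\label{states}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|ll|cc|cc|rr|c}
$r$&$\xi$&$\eta$&$u(1)\approx$&$w(1)\approx$&$\lambda_r$&$\gamma_r$&$\beta_r$&$\varepsilon_r$&$V_r\ge$\\\hline
1&$.02088t$&.0864&.84824&.87373&.741138&.084684&3&2.9&.297137\\
2&$.024$&.09&.84023&.85624&.719430&.087812&8&4&.286658\\
3&$.026+.024t$&.1&.82441&.83468&.688112&.092986&18&8&.276395\\
4&$.044+.015t$&.11&.81155&.81549&.661802&.095993&30&10&.266540\\
5&$.08$&.115&.78682&.78958&.621260&.102296&25&20&.257702\\
6&$.1$&.12&.77061&.77284&.595550&.104863&43&30&.250148\\
7&$.12$&.14&.74016&.73814&.546333&.113865&90&50&.243951\\
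8&$.15$&.15&.70537&.70875&.499925&.122085&240&80&.238109\\
9&$.16$&.16&.69327&.69481&.481685&.123705&550&100&.232084
\end{tabular}
\caption{Rates and bounds. The numbers $\beta_r$ and $\varepsilon_r$ are in units of $10^{-4}$.}\label{rates}
\end{table}

As a sample, here are the series of stage 2, with the coefficients of $1,t,t^2,\dots$ given approximately in units of $10^{-6}$.
{\small
$$\begin{array}{c|l||c|l}
H_{30}&215180,\ 3137,\ 1896,\ 36,\ 22&H_{13}&5080,\ 6687,\ 594,\ 249\\
H_{21}&63940,\ 3651,\ 1906,\ 73,\ 36&H_{04}&7890,\ 11667,\ 568,\ 264\\
H_{12}&64970,\ 2099,\ 1291,\ 69,\ 23&H_{23}&1350,\ 3158,\ 1876,\ 163\\
H_{03}&235230,\ 2962,\ 2180,\ 73,\ 25&H_{14}&520,\ 1372,\ 886,\ 83\\
H_{40}&20670,\ 27813,\ 612,\ 317&H_{05}&270,\ 1073,\ 807,\ 57\\
H_{31}&12810,\ 12456,\ 537,\ 626&u&10^6,\ -168907,\ 9703,\ -621,\ 56,\ -5,\dots\\
H_{22}&15160,\ 16196,\ 1002,\ 554&w&10^6,\ -147259,\ 3845,\ -380,\ 34,\ -4,\dots
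\end{array}$$}%
For instance, the coefficient of $x^3$ at the end of this stage is $H_{30}(1)u(1)^2/w(1)\approx0.181617$, which exceeds the entry $0.18161$ in column 3. At $t=0,\frac13,\frac23,1$, the values of $10^4\pi_1$ are approximately $19,9,17,45$, and those of $10^4\pi_2$ are approximately $30,28,31,47$.

\end{document}
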